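\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entire radial graphs with prescribed $m$-th mean curvature]{Entire spacelike radial graphs in Minkowski space with prescribed $m$-th mean curvature, for every $m\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, for all $2\leq m\leq n$, the dilation invariant problem of Bayard and Delano\"e: find an entire spacelike hypersurface of $\R^{n,1}$, asymptotic to the light-cone, whose rescaled $m$-th mean curvature is a given positive function $h$ on the hyperbolic space. No convergence of $h$ at infinity is needed. It suffices that $h$ be bounded, with $\liminf h>0$ if $m\geq3$ and $\liminf h>1/\sqrt n$ if $m=2$, and these thresholds are sharp. When $h$ tends to $1$ at an integrable rate, every continuous function on the sphere at infinity is the boundary value of exactly one solution. Both results rest on an interior curvature estimate for admissible spacelike hypersurfaces, which we prove for all $m$ and $n$.
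\end{abstract}

\maketitle

\section*{Introduction}

Let $\R^{n,1}$, $n\geq2$, be the Minkowski space, with points $X=(X',X_{n+1})$ and product $\ip XX=|X'|^2-X_{n+1}^2$. Put $E=(0,1)$, and let
$$C^+=\{X_{n+1}>|X'|\},\qquad \Hy=\{x\in C^+,\ \ip xx=-1\}.$$
On the hyperbolic space $\Hy$ we use polar coordinates $(r,\theta)\in[0,\infty)\times S^{n-1}$ centered at $E$. The \emph{radial graph} of $\varphi:\Hy\to\R$ is the hypersurface $\{e^{\varphi(x)}x,\ x\in\Hy\}$ of $C^+$. It is \emph{entire} if it is also the Cartesian graph of a function $u$ defined on all of $\R^n$, and \emph{asymptotic to the light-cone} if moreover $u(y)-|y|\to0$ at infinity.

On a spacelike hypersurface, $N$ denotes the future unit normal and $\kappa_1\geq\dots\geq\kappa_n$ the eigenvalues of $dN$. With $\sigma_m$ the $m$-th elementary symmetric function, the hypersurface (or the function defining it) is called \emph{admissible} if $\kappa$ lies in the cone
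$$\Gamma_m=\{\kappa\in\R^n,\ \sigma_1(\kappa)>0,\dots,\sigma_m(\kappa)>0\}.$$
Bayard and Delano\"e \cite{BD} posed the following problem. Given $h>0$ on $\Hy$, tending to $1$ at infinity, find an admissible radial graph, asymptotic to the light-cone, such that
\begin{equation}\label{main}
F_m(\varphi):=e^{\varphi}\Big[\tbinom nm^{-1}\sigma_m(\kappa)\Big]^{1/m}=h .
\end{equation}
They solved it for $m=2$, with $\varphi\to0$ at infinity, under an assumption equivalent to
\begin{equation}\label{dini}
\lim_{r\to\infty}\omega(r)=0,\quad\int_0^\infty\omega(r)\,dr<\infty,\qquad\text{where }\omega(r)=\max_\theta|h(r,\theta)-1| .
\end{equation}
We remove both restrictions, and even the requirement that $h$ have a limit. Fix $\alpha\in(0,1)$ and set
$$c_2=1/\sqrt n,\qquad c_m=0\quad(m\geq3).$$

\begin{Theorem}\label{thA}
Let $2\leq m\leq n$, and let $h\in C^{2,\alpha}_{loc}(\Hy)$ be positive and bounded, with
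$$\liminf_{r\to\infty}h>c_m .$$
Then \eqref{main} has an admissible solution $\varphi\in C^{4,\alpha}_{loc}(\Hy)$ such that $|\varphi|\leq\vartheta r+C$ for some constants $\vartheta<1$ and $C$. Its radial graph is entire and asymptotic to the light-cone.
\end{Theorem}

\begin{Theorem}\label{thB}
Let $2\leq m\leq n$, and let $h\in C^{2,\alpha}_{loc}(\Hy)$ be positive and satisfy \eqref{dini}. For each $g\in C^0(S^{n-1})$, equation \eqref{main} has a unique admissible solution $\varphi\in C^{4,\alpha}_{loc}(\Hy)$ such that $\varphi(r,\cdot)\to g$ uniformly as $r\to\infty$. Its radial graph is entire and asymptotic to the light-cone.
\end{Theorem}

\begin{Remark}
The main theorem of \cite{BD} is the case $m=2$, $g=0$ of Theorem \ref{thB}. By \cite[Lemma 4]{BD}, the integral condition cannot be dropped from that statement. Theorem \ref{thB} also shows that there is no uniqueness in Theorem \ref{thA}.
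\end{Remark}

\begin{Remark}
Proposition \ref{sharp} below shows that Theorem \ref{thA} is sharp in several respects. If $m=2$ and $\limsup h<1/\sqrt n$, there is no entire solution. For any $m$, neither the lower nor the upper bound on $h$ can be omitted. For $m=1$, entire solutions may fail to exist even when $h=1$ outside a compact set.
\end{Remark}

The obstacle to treating all values of $m$ was the curvature estimate. We prove it for general right-hand sides.

\begin{Theorem}\label{thC}
Let $2\leq m\leq n$ and let $\Omega\subset\R^n$ be bounded and open. Let $u$ be admissible and of class $C^4$ near $\overline\Omega$, with $u<0$ in $\Omega$ and $u=0$ on $\partial\Omega$. Assume that its graph satisfies
$$\sigma_m(\kappa)=f(X,N),$$
where $f$ is a positive $C^2$ function on an open subset of $\R^{n,1}\times\Hy$. Let $K$ bound, over $\Omega$, the quantities $|u|$ and $(1-|Du|^2)^{-1/2}$, as well as $\log f$ and its first two derivatives at the points $(X,N)$. Then
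$$(-u)^\beta\,|\kappa|\leq C\quad\text{in }\Omega,$$
where $\beta$ and $C$ depend only on $n$ and $K$.
\end{Theorem}

In Minkowski space, curvature estimates for admissible solutions were obtained for $m=2$ in \cite{Ba1,Ur}, and for $m=n-1,n-2$ in \cite{RW1,RW2}; see \cite{RW2,GJ} for the open problem in the remaining cases. Entire solutions are constructed in the Cartesian setting in \cite{Ba2,RWX}, for the Gauss curvature in \cite{BS}, and for constant $\sigma_m$ and convex hypersurfaces in \cite{WX}. Entire radial graphs of prescribed mean curvature are studied in \cite{CIM}, under a strict barrier condition which excludes dilation invariant data. The same difficulty with curvature estimates arises in Euclidean space when $f$ depends on the normal \cite{GRW}. There, global estimates were proved by Zhang \cite{Zh} for semi-convex solutions, and recently by Yan \cite{Yan} for $2m\geq n$ and by Yang \cite{Yang} for $2m>n$. These proofs rely on pointwise concavity inequalities. Ours uses such an inequality only when $\kappa_m$ is small compared with $\kappa_1$. The opposite situation is excluded by a blow-up argument, which imposes no relation between $m$ and $n$.

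The paper is organized as follows. Section \ref{s1} deals with comparison and uniqueness. Section \ref{s2} contains the \textit{a priori} estimates, including Theorem \ref{thC}. In section \ref{s3} we reduce existence to the construction of barriers. Radial barriers give Theorem \ref{thB} in section \ref{s4}. In section \ref{s5} we prove Theorem \ref{thA}, with barriers selected by a fixed point argument, and discuss its sharpness.

\section{Comparison and uniqueness}\label{s1}

The radial graph of $\varphi$ has induced metric $e^{2\varphi}(g_\Hy-d\varphi^2)$. It is spacelike when $|\nabla\varphi|<1$, and then $N=(x+\nabla\varphi)/\sqrt{1-|\nabla\varphi|^2}$. Differentiating $e^\varphi x$ twice, we find
\begin{equation}\label{curv}
e^\varphi\kappa_i=\frac{1+\mu_i}{\sqrt{1-|\nabla\varphi|^2}},
\end{equation}
where the $\mu_i$ are the eigenvalues of $\nabla^2\varphi$ relative to $g_\Hy-d\varphi^2$. Thus $F_m(\varphi)$ is a smooth function of the \emph{jet} $(\nabla\varphi,\nabla^2\varphi)$, read in any orthonormal frame, on the open set $\cJ$ of admissible jets. It is elliptic there. Adding a non-negative form to $\nabla^2\varphi$ keeps the jet in $\cJ$ and does not decrease $F_m$. We call $\varphi\in C^2(\Hy)$ \emph{tame} if it is bounded and its jets stay in a compact subset of $\cJ$.

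\begin{Lemma}\label{touch}
Let $\varphi,\zeta\in C^2(\Hy)$.
\begin{enumerate}
\item[$(i)$] If $\varphi-\zeta$ has a local maximum at a point where $\varphi$ is admissible, then $\zeta$ is admissible there and $F_m(\varphi)\leq F_m(\zeta)$ at that point.
\item[$(ii)$] Let $\varphi$ be tame and $\zeta$ bounded. There is a maximizing sequence for $\varphi-\zeta$ along which $\zeta$ is admissible and $F_m(\varphi)\leq F_m(\zeta)+o(1)$. There is a minimizing sequence along which $F_m(\varphi)\geq F_m(\zeta)-o(1)$, provided $\zeta$ is admissible at its points.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement $(i)$ is the monotonicity just noted. For $(ii)$, take maximum points of $\pm(\varphi-\zeta)-\eps\log\cosh r$ and let $\eps\to0$. At these points $\nabla(\varphi-\zeta)=O(\eps)$ and $\pm\nabla^2(\varphi-\zeta)\leq O(\eps)$. We conclude by monotonicity and by the uniform continuity of $F_m$ near the jets of $\varphi$.
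\end{proof}

The next statement is proved as in \cite[Theorem 2]{BD}. It gives the uniqueness in Theorem \ref{thB}.

\begin{Proposition}\label{uniq}
If $\varphi_0,\varphi_1\in C^2(\Hy)$ are admissible and $F_m(\varphi_0)=F_m(\varphi_1)$, then $\sup(\varphi_1-\varphi_0)\leq\limsup_{r\to\infty}(\varphi_1-\varphi_0)$.
\end{Proposition}

\begin{proof}
Otherwise the supremum is attained. At a maximum point, hence nearby, all the functions $\varphi_0+t(\varphi_1-\varphi_0)$, $t\in[0,1]$, are admissible. There $\varphi_1-\varphi_0$ solves a linear elliptic equation without zeroth order term, so it is locally constant by Hopf's maximum principle. By connectedness it is constant on $\Hy$, a contradiction.
\end{proof}

\section{A priori estimates}\label{s2}

\subsection{Notation and standard facts}
The letters $c,C$ stand for positive constants. We write $(\kappa|i)$ for $\kappa$ with its $i$-th entry deleted, and similarly $(\kappa|ij)$. We use the following classical facts \cite{LT,HS,Wa}, with constants depending only on $n$. On $\Gamma_l$, the functions $\sigma_l^{1/l}$ and $\sigma_{l+1}/\sigma_l$ are concave. If $\kappa\in\Gamma_l$ is arranged decreasingly, then $(\kappa|i)\in\Gamma_{l-1}$, $\kappa_l>0$, and
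\begin{equation}\label{alg1}
|\kappa_i|\leq C\kappa_l\ \ (i\geq l),\qquad \sigma_{l-1}\geq c\,\kappa_1\cdots\kappa_{l-1},\qquad \sigma_l\leq C\kappa_l\,\sigma_{l-1}.
\end{equation}
For $\kappa\in\Gamma_m$ set
$$H=\sigma_1(\kappa),\quad T_i=\sigma_{m-1}(\kappa|i),\quad \cT=\sum T_i=(n-m+1)\sigma_{m-1},\quad \cK=\sum T_i\kappa_i^2 .$$
Then $|\kappa|\leq H$ and
\begin{equation}\label{alg2}
T_i\geq c\,\cT\ \ (i\geq m),\qquad \cT\geq c\,|\kappa_n|^{m-1},\qquad \cK\geq\tfrac mn H\sigma_m .
\end{equation}
In particular $T_i\geq c\cT$ whenever $\kappa_i<0$. Finally, for $\xi\in\R^n$, the concavity of $\sigma_m^{1/m}$ gives
\begin{equation}\label{Bdef}
B(\xi):=-\sigma_m\,d^2(\log\sigma_m)(\xi,\xi)\geq\frac{(\sum T_i\xi_i)^2}{m\sigma_m}.
\end{equation}

Consider the Cartesian graph of an admissible function $u$, and put $v=-\ip NE=(1-|Du|^2)^{-1/2}$. Then $N=v(Du,1)$, and the second fundamental form is $b=vD^2u$. In this section $\nabla$ and $\Delta$ refer to the induced metric. Subscripts on functions denote covariant derivatives in an orthonormal principal frame $(e_a)$, and $L=\sum T_a\nabla_a\nabla_a$. We have $\nabla u=vN-E$ and $|\nabla u|^2=v^2-1$. For a constant vector $Z$ and $w=-\ip NZ$, the Weingarten and Codazzi equations give
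\begin{equation}\label{Lw}
w_a=-\kappa_a\ip{e_a}Z,\qquad Lw=\cK w-\ip{\nabla\sigma_m}Z .
\end{equation}
In particular $v_a=\kappa_au_a$ and $Lv=\cK v+\ip{\nabla\sigma_m}{\nabla u}$. If $\eta$ is a function on $\R^{n,1}$, its restriction satisfies
\begin{equation}\label{Leta}
L\eta=\sum T_a\,D^2\eta(e_a,e_a)+m\sigma_m\,d\eta(N).
\end{equation}
Contracting Simons' identity $\Delta b=\nabla^2H+|\kappa|^2b-Hb^2$ with $(T_a)$ yields
\begin{equation}\label{LH}
LH=\sigma_m\Delta\log\sigma_m+\cQ+H\cK-m\sigma_m|\kappa|^2,
\end{equation}
where, with $\xi^a=(b_{11a},\dots,b_{nna})$,
$$\cQ=\sum_aB(\xi^a)+\sum_a\sum_{i\neq j}\sigma_{m-2}(\kappa|ij)\,b_{ija}^2 .$$

\subsection{The gradient estimate}
The following localization comes from \cite{Ba2}. We give a proof for all $m$.

\begin{Lemma}\label{grad}
Let $\Psi\in C^\infty(\R^n)$ satisfy $|D\Psi|<1$. Let $u\in C^3(\R^n)$ be admissible with $\sigma_m(\kappa)=f(X)$, and put $\eta=u-\Psi$. Suppose that $\{\eta>0\}\subset B_R$, and that $\eta+f+|Df|\leq K$ on the graph over this set. Then $\eta^\beta v\leq C$ on $\{\eta>0\}$, with $\beta$ and $C$ depending only on $n,R,K,\Psi$.
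\end{Lemma}

\begin{proof}
Let $\beta\geq1$, and consider a maximum point of $\log v+\beta\log\eta$. We may assume $v$ so large there that
$$\ip{\nabla\eta}{\nabla u}=v^2(1-D\Psi\cdot Du)-1\geq cv^2 .$$
From $\kappa_au_a/v=-\beta\eta_a/\eta$ we get $\sum\kappa_au_a^2\leq-c\beta v^3/\eta$, so $\kappa_n\leq-c\beta v/\eta$. In particular $n>m$ and $\cT\geq c$. Since $\sum u_a^2<v^2$, we have by \eqref{alg1} and \eqref{alg2}
$$\sum T_a\kappa_a^2\Big(1-\frac{u_a^2}{v^2}\Big)\geq\cK-\max_aT_a\kappa_a^2\geq\min(T_m\kappa_m^2,T_n\kappa_n^2)\geq c\,\cT\kappa_n^2 .$$
Hence $L\log v\geq c\cT\kappa_n^2-Cv$. Moreover $|\nabla\eta|\leq Cv$, and $L\eta\geq-C\cT v^2-Cv$ by \eqref{Leta}. Therefore
$$0\geq(c\beta^2-C\beta)\,\cT\,v^2/\eta^2-C\beta v/\eta .$$
For $\beta$ large, this bounds $v$ at the maximum point.
\end{proof}

\subsection{An inequality for the third order terms}
For $m=2$, inequalities of the next type go back to Qiu and to Shankar and Yuan (see \cite{SY}). Analogues for the largest eigenvalue appear in \cite{Zh,DXZ}. The identity \eqref{HSid} on which our proof is based is taken from \cite{HS}.

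\begin{Lemma}\label{jacobi}
There is $C=C(n)$ such that, for all $\kappa\in\Gamma_m$, $\xi\in\R^n$ and $1\leq a\leq n$,
$$T_a\Big(\sum_i\xi_i\Big)^2\leq W_a\Big[B(\xi)+2\sum_{i\neq a}\sigma_{m-2}(\kappa|ai)\,\xi_i^2\Big],\qquad W_a=\tfrac34H+\tfrac14\kappa_a+C\kappa_m .$$
Consequently, on an admissible hypersurface, $\cQ\geq\sum_aT_aH_a^2/W_a$.
\end{Lemma}

\begin{proof}
The consequence follows by keeping, in the last sum of $\cQ$, the terms with $a\in\{i,j\}$. To prove the inequality, set for $i\neq a$
$$d_i=\frac{T_a}{\sigma_{m-2}(\kappa|ai)}=\kappa_i+\frac{\sigma_{m-1}(\kappa|ai)}{\sigma_{m-2}(\kappa|ai)} .$$
This is a positive concave function on $\Gamma_m$. With $Q=B(\xi)/T_a+2\sum_{i\neq a}\xi_i^2/d_i$, we must show that $(\sum\xi_i)^2\leq W_aQ$.

\smallskip\noindent\textit{First case: $a\geq m$.} Since $1-T_i/T_a=(\kappa_i-\kappa_a)/d_i$, we can write
$$\sum_i\xi_i=\sum_{i\neq a}\frac{\kappa_i-\kappa_a}{d_i}\,\xi_i+\frac{\sum T_i\xi_i}{T_a}.$$
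By \eqref{Bdef} and the Cauchy--Schwarz inequality, $(\sum\xi_i)^2\leq WQ$ with
$$W=\frac12\sum_i(\kappa_i-\kappa_a)\Big(1-\frac{T_i}{T_a}\Big)+\frac{m\sigma_m}{T_a}=\frac12\Big(H-n\kappa_a+\frac{\kappa_a\cT+m\sigma_m}{T_a}\Big).$$
By \eqref{alg1} and \eqref{alg2}, $W\leq\frac12H+C\kappa_m$, which suffices.

\smallskip\noindent\textit{Second case: $a<m$.} Combining $\sigma_m=\kappa_aT_a+\sigma_m(\kappa|a)$ with
$$m\sigma_m(\kappa|a)=\sigma_1(\kappa|a)T_a-\sum_{i\neq a}\kappa_i^2\sigma_{m-2}(\kappa|ai),$$
we obtain on $\Gamma_m$ the identity
\begin{equation}\label{HSid}
S:=m\kappa_a+\sum_{i\neq a}\kappa_i=P_a+\sum_{i\neq a}P_i,\qquad P_a=\frac{m\sigma_m}{T_a},\quad P_i=\frac{\kappa_i^2}{d_i}.
\end{equation}
Let primes denote derivatives along $t\mapsto\kappa+t\xi$ at $t=0$. As $\log T_a$ is concave,
$$P_a''+mB(\xi)/T_a\geq P_a'^2/P_a .$$
For $i\neq a$ put $\zeta_i=\xi_i-\kappa_id_i'/d_i$. Then $P_i'=\kappa_i(\xi_i+\zeta_i)/d_i$, and $P_i''\geq2\zeta_i^2/d_i$ because $d_i''\leq0$. So
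$$P_i''+2\xi_i^2/d_i\geq(\xi_i+\zeta_i)^2/d_i,\qquad P_i'^2=P_i\,(\xi_i+\zeta_i)^2/d_i .$$
Add these inequalities and use $S''=0$. The Cauchy--Schwarz inequality gives $mB(\xi)/T_a+2\sum_{i\neq a}\xi_i^2/d_i\geq S'^2/S$, that is,
$$mQ\geq\frac{S'^2}S+2(m-1)\sum_{i\neq a}\frac{\xi_i^2}{d_i}.$$
Since $m\sum_i\xi_i=S'+(m-1)\sum_{i\neq a}\xi_i$, one more application of it gives
$$\Big(\sum\xi_i\Big)^2\leq WQ,\qquad W=\frac1m\Big(S+\frac{m-1}2\sum_{i\neq a}d_i\Big).$$
We claim that $d_i\leq\kappa_i+C\kappa_m$. This is clear if $\sigma_{m-1}(\kappa|ai)\leq0$. Otherwise $(\kappa|ai)\in\Gamma_{m-1}$. Its $(m-1)$-th largest entry is at most $\kappa_m$ because $a<m$, so the claim follows from \eqref{alg1}. Hence
$$W\leq\kappa_a+\tfrac{m+1}{2m}(H-\kappa_a)+C\kappa_m\leq W_a,$$
as $H-\kappa_a>0$ and $m\geq2$.
\end{proof}

\subsection{A Liouville theorem}
Liouville theorems for \emph{bounded} solutions of degenerate Hessian equations were used in \cite{DK,Sz} to obtain gradient estimates by blow-up. We need one for solutions of linear growth. Its proof uses an ambient cut-off function in the manner of Korevaar \cite{Ko}.

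\begin{Lemma}\label{liouville}
Let $u_j$ be admissible $C^3$ functions on balls exhausting $\R^n$, with $v\leq V$. Suppose that $\sigma_m$ and $\nabla\sigma_m$ tend to $0$ locally uniformly along the sequence, and that $u_j\to U$ in $C^1_{loc}$. Then $DU(\R^n)$ lies in an affine subspace of dimension less than $m$.
\end{Lemma}

\begin{proof}
\textit{Step 1:} let $e$ be a unit vector, $k=\sup\partial_eU$ and $\eps\in(0,1)$. There is $\delta=\delta(n,V,\eps)>0$ such that $\partial_eU(y_0)>k-\delta$ implies
$$U(y_0+Re)-U(y_0)\geq(k-4\eps)R\quad\text{for all }R>0 .$$

The hypotheses are invariant under translations and dilations. So we may take $y_0=0$, $U(0)=0$, $R=1$, and assume for contradiction that $U(e)<k-4\eps$. With $t=X'\cdot e$, restrict to the graph of $u_j$ the function
$$\eta(X)=\eps^2(1+t)-|X'-te|^2-(X_{n+1}-kt)^2 .$$
The set $D_j=\{t\leq1,\ \eta>0\}$ lies over $B_2$, and $\eta\leq2\eps^2$ on it. A point of $D_j$ with $t=1$ would force $u_j(e)>k-2\sqrt2\,\eps$. So for large $j$ there is no such point, and $\eta=0$ on $\partial D_j$. Also $\eta\geq\eps^2/2$ over the origin.

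Let $Z=(e,k+\delta)$ and $w=-\ip NZ=v(k+\delta-\partial_eu_j)$. For large $j$, we have $w\geq\delta/2$ on $D_j$ and $w(0)\leq2V\delta$. Put $\zeta=2v-\log w$. By \eqref{Lw}, as $j\to\infty$,
$$L\zeta=(2v-1)\cK+\sum T_a\frac{w_a^2}{w^2}+o(1)\geq\frac1{8V^2}\sum T_a\zeta_a^2+o(1).$$
Moreover $\zeta_a=\kappa_aY_a/w$, where
$$Y=\sum Y_ae_a=Z-2wE+(2v-1)wN$$
is the tangential part of $Z-2wE$.

Let $\beta\geq 8V^2$ be a constant depending only on $n,V,\eps$, to be fixed below. We work at a maximum point of $\zeta+\beta\log\eta$ in $D_j$. Comparison with the origin gives $w\leq2Ve^{2V}4^\beta\delta$ there. The derivative of $\eta$ along the vector $(e,k)$ is identically $\eps^2$. So, if $\delta$ is small in terms of $V,\eps,\beta$, then $|Y|\leq2$ and $\sum\eta_aY_a\geq\eps^2/2$.

The first order condition reads $\kappa_aY_a=-\beta w\eta_a/\eta$. It shows that $\eta_aY_a\leq0$ whenever $\kappa_a\geq0$. Hence $\sum_{\kappa_a<0}\eta_a^2\geq\eps^4/16$, and
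$$\sum T_a\eta_a^2\geq c\,\eps^4\cT .$$
It also gives $\sum\kappa_aY_a^2\leq-\beta w/4$. Hence $\kappa_n\leq-c\delta$, and $\cT\geq c\delta^{m-1}$. In particular, \eqref{Leta} gives $L\eta\geq-C(n,V)\cT$ for large $j$. The second order condition now yields
$$0\geq\frac{\beta\,\cT}{\eta^2}\Big[\Big(\frac\beta{8V^2}-1\Big)c\,\eps^4-C\Big]+o(1).$$
We fix $\beta$ so that the bracket is at least $1$. This contradicts the lower bound on $\cT$ as $j\to\infty$.

\smallskip\noindent\textit{Step 2:} conclusion.

Let $\mathcal C$ be the closed convex hull of $DU(\R^n)$, and $k(y)=\max_{p\in\mathcal C}p\cdot y$. By Step 1, $\liminf_{R\to\infty}U(Re)/R\geq k(e)$ for every unit vector $e$. As $U$ and $k$ are Lipschitz, $U(y)\geq k(y)-o(|y|)$.

Suppose that $\dim\mathcal C\geq m$, and take $p$ in the relative interior of $\mathcal C$. Write $y=y'+y''$, with $y'$ parallel and $y''$ orthogonal to $\mathcal C$. Then $U-p\cdot y$ depends only on $y'$, and tends to $+\infty$ with $|y'|$. Choose $R$ such that it exceeds $U(0)+2$ for $|y'|=R$, and set
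$$\Phi=p\cdot y+R^{-2}\big(|y'|^2-\eps|y''|^2\big).$$
For any $\eps>0$, we have $U-\Phi\geq U(0)+1$ on the boundary of the cylinder $\{|y'|\leq R,\ |y''|\leq R'\}$ if $R'$ is large. So, for large $j$, the function $u_j-\Phi$ has an interior minimum in the cylinder, where $D^2u_j\geq D^2\Phi$. The form $|y'|^2$ is non-negative of rank at least $m$. Hence, for $\eps$ small in terms of $n$ and $V$, we get $\sigma_m\geq cR^{-2m}$ at that point. This contradicts $\sigma_m\to0$.
\end{proof}

\subsection{The curvature estimate}
\begin{proof}[Proof of Theorem \ref{thC}]
Put $\eta=-u$. The constants $\Lambda=\Lambda(n,K)\geq1$ and $\beta=16\Lambda^2K^2$ are fixed in the first case below. If the theorem fails, there is a sequence of data, with the same $n,m,K$, for which the maximum of
$$\Theta=\log H+\Lambda v+\beta\log\eta$$
tends to $+\infty$. At the maximum points $y_j$, both $H$ and $\eta H$ tend to infinity. We may assume that $\kappa_m/H$ has a limit at these points.

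Let $Y$ be the gradient of $\log f$ in the variable $N$. It is a bounded tangent vector of the graph. Along the graph, the chain rule and the Codazzi equation give
\begin{equation}\label{df}
(\log f)_a=\kappa_aY_a+O(1),\qquad\Delta\log f=\ip Y{\nabla H}+O(1+H^2).
\end{equation}

\noindent\textit{First case: $\kappa_m/H\to0$.} Put $\ell_a=H_a/H$. At $y_j$ we have $\ell_a+\Lambda v_a+\beta\eta_a/\eta=0$, with $|v_a|\leq K|\kappa_a|$ and $|\eta_a|\leq K$. By \eqref{Lw}--\eqref{df} and Lemma \ref{jacobi},
\begin{gather*}
L\log H\geq f\ip Y{\nabla\log H}+\sum\Big(\frac H{W_a}-1\Big)T_a\ell_a^2-CH,\\
Lv\geq f\ip Y{\nabla v}+\cK-C,\qquad L\eta\geq-C,
\end{gather*}
where $C$ depends only on $n$ and $K$. In $L\Theta$, the terms containing $Y$ add up to $-\beta f\ip Y{\nabla\eta}/\eta$. Therefore
$$0\geq\Lambda\cK+\sum T_aI_a-CH-C\Lambda-\frac{C\beta}\eta,\qquad I_a=\Big(\frac H{W_a}-1\Big)\ell_a^2-\beta\frac{\eta_a^2}{\eta^2}.$$
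We claim that $I_a\geq-\kappa_a^2$ for large $j$. If $\kappa_a\leq H/2$, then $H/W_a\geq9/8$, while
$$\beta\frac{\eta_a^2}{\eta^2}=\frac{(\ell_a+\Lambda v_a)^2}\beta\leq\frac{\ell_a^2}8+\kappa_a^2 .$$
If $\kappa_a>H/2$, then $H/W_a\geq1-o(1)$. Also $\eta_a/\eta=o(\kappa_a)$, since $\eta H\to\infty$, and so $\ell_a=O(\kappa_a)$. Thus $I_a\geq-o(\kappa_a^2)$, and the claim holds.

By \eqref{alg2}, $\cK\geq cH$. We fix $\Lambda$ with $(\Lambda-1)c\geq C+1$, and get $H\leq C\Lambda+C\beta/\eta$. This is absurd.

\smallskip\noindent\textit{Second case: $\kappa_m/H$ has a positive limit.} Move the point over $y_j$ to the origin and dilate the graph by the factor $M_j=H(y_j)$. From now on all quantities refer to the dilated graph, that of a function $u_j$ with $u_j(0)=0$ and $H(0)=1$. As $u$ is $1$-Lipschitz, $u_j$ is defined on the ball of radius $1/\eps_j$, where $\eps_j=1/(M_j\eta(y_j))\to0$. The maximality of $\Theta$ becomes
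\begin{equation}\label{zdef}
z:=1-H\,e^{\Lambda(v-v(0))}(1-\eps_ju_j)^\beta\geq0,\qquad z(0)=0 .
\end{equation}
So $D^2u_j$ is locally uniformly bounded. Passing to a subsequence, we may assume that $u_j\to U$ in $C^1_{loc}$, that $D^2u_j(0)\to A$, and that $\kappa(0)\to\bar\kappa$. Since $\bar\kappa_m>0$, the matrix $A$ has rank at least $m$. We have $\sigma_m=M_j^{-m}f$, so $\sigma_m$ and $\nabla\sigma_m$ tend to $0$ locally uniformly by \eqref{df}. Thus Lemma \ref{liouville} applies. We reach a contradiction in three steps, with constants independent of $j$.

\smallskip\noindent\textit{Step 1:} $\sigma_{m-1}(\bar\kappa|i)>0$ and $\sigma_{m-2}(\bar\kappa|il)>0$ for all $i\neq l$.

We have $\bar\kappa\in\overline\Gamma_m$, $\sigma_m(\bar\kappa)=0$ and $\bar\kappa_m>0$, which forces $m<n$. If $\sigma_{m-1}(\bar\kappa|i)=0$, then also $\sigma_m(\bar\kappa|i)=0$. The real-rooted polynomial $\prod_{l\neq i}(t+\bar\kappa_l)$ then has two consecutive zero coefficients. By Rolle's theorem, all its coefficients of lower degree vanish too. So $(\bar\kappa|i)$ has at most $m-2$ non-zero entries, contradicting $\bar\kappa_m>0$. Hence $(\bar\kappa|i)\in\Gamma_{m-1}$, which gives both assertions.

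\smallskip\noindent\textit{Step 2:} construction of a supersolution.

Let $P=|D^2u_j-D^2u_j(0)|^2$. Let $L_0$ be the principal part of $L$ in the Cartesian coordinates. On $B_1$, the operator $L-L_0$ is of first order with bounded coefficients. The linearization of the equation has principal part $vL_0$, so differentiating the equation twice gives $|L_0(D^2u_j)|\leq C(1+|D^3u_j|^2)$. Hence
$$L_0P\leq C(1+|D^3u_j|^2)\quad\text{in }B_1 .$$
The factor of $H$ in \eqref{zdef} is a smooth positive function of $(u_j,Du_j)$. So \eqref{LH} and \eqref{df} give
$$L_0z\leq-c\,\cQ+C(1+|D^3u_j|)\quad\text{in }B_1 .$$
Fix $\delta>0$ small, and let $G_j=B_\delta\cap\{P<\delta\}$. For large $j$, $\kappa$ is close to $\bar\kappa$ on $G_j$. By Step 1, $L_0$ is uniformly elliptic on $G_j$, and $\cQ\geq c\sum_a\sum_{i\neq l}b_{ila}^2$ there. By the symmetry of $\nabla b$, this sum controls all components except the $b_{aaa}$. These are controlled in turn by the relation $\sum_iT_ib_{iia}=(\sigma_m)_a$. Therefore $\cQ\geq c|D^3u_j|^2-C$ on $G_j$, and for a small fixed $\tau>0$,
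$$L_0(z+\tau P)\leq C\quad\text{in }G_j .$$
Now put $\bar z=\min(z+\tau P,\tau\delta)$. A point of $B_\delta$ where $\bar z<\tau\delta$ belongs to $G_j$, because $z\geq0$. At every other point, $\bar z$ attains its maximum. Consequently $\mathcal M^-(D^2\bar z)\leq C$ in the viscosity sense in the whole of $B_\delta$, where $\mathcal M^-$ is Pucci's minimal operator with ellipticity constants independent of $j$.

\smallskip\noindent\textit{Step 3:} $A$ has rank less than $m$.

The weak Harnack inequality for non-negative viscosity supersolutions \cite[Theorem 4.8]{CC} provides $p\in(0,\frac12]$ such that
$$\Big(\frac1{|B_\rho|}\int_{B_\rho}\bar z^{\,p}\Big)^{1/p}\leq C\big(\inf_{B_\rho}\bar z+\rho^2\big)=C\rho^2\qquad(0<\rho\leq c\delta).$$
Since $P$ is bounded, we have $\bar z\geq cP$ and $P^{1/2}\leq CP^p$. So the mean of $D^2u_j$ over $B_\rho$ lies within $C\rho^{2p}$ of $D^2u_j(0)$. By the divergence theorem and Lemma \ref{liouville}, this mean converges, as $j\to\infty$, to a matrix of rank less than $m$. Letting $\rho\to0$, we find that $A$ has rank less than $m$. This is the desired contradiction.
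\end{proof}

\subsection{Compactness of entire solutions}

\begin{Proposition}\label{compact}
Let $\vartheta<1$ and $C_0$ be fixed. Consider a family of admissible functions $\varphi\in C^4(\Hy)$ such that
$$|\varphi|\leq\vartheta r+C_0,\qquad\log F_m(\varphi)=k(x,\varphi),$$
where the functions $k$ are uniformly bounded in $C^{2,\alpha}$ on each compact subset of $\Hy\times\R$. Then their graphs are entire and asymptotic to the light-cone. On each compact subset of $\Hy$, the family is bounded in $C^{4,\alpha}$ and its jets stay in a compact subset of $\cJ$.
\end{Proposition}

\begin{proof}
On the graph, $|X'|=e^\varphi\sinh r$ and $X_{n+1}-|X'|=e^{\varphi-r}$. The projection to $\R^n$ is thus a proper local diffeomorphism, hence a diffeomorphism. Uniformly in the family, $u(y)-|y|\to0$ at infinity, and the part of the graph over any ball $B_R$ lies in a compact subset of $C^+$.

Given $R$, there is therefore $\eps>0$ such that $u\geq|y|+3\eps$ on $B_R$ for the whole family. Take $\Psi=\eps+\sqrt{|y|^2+\eps^2}$. Then $u-\Psi\geq\eps$ on $B_R$, and $\{u>\Psi\}$ lies in a fixed ball. Lemma \ref{grad} bounds $v$ on $B_R$. Theorem \ref{thC}, applied to $u-R$ on $\{u<R\}\subset B_R$, then bounds $\kappa$ on $\{u\leq R-1\}$.

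As $R$ is arbitrary and $\sigma_m$ is locally bounded below, $\kappa$ stays locally in a compact subset of $\Gamma_m$. The Evans--Krylov and Schauder estimates \cite{GT} give local $C^{4,\alpha}$ bounds for $u$. They pass to $\varphi$, because $(1-|\nabla\varphi|^2)^{-1/2}=-\ip xN$ is locally bounded.
\end{proof}

\section{Existence reduced to the construction of barriers}\label{s3}

From now on $\nabla$ refers again to $\Hy$. We denote by $C_b^{l,\alpha}$ the space of functions whose $C^{l,\alpha}$ norms on unit balls of $\Hy$ are uniformly bounded. The next result lets us avoid boundary value problems altogether.

\begin{Proposition}\label{penal}
Let $\lambda,k\in C_b^{2,\alpha}$ with $\inf\lambda>0$. The equation
$$\log F_m(\varphi)=\lambda\varphi+k$$
has a unique tame solution, and it belongs to $C_b^{4,\alpha}$. The solutions corresponding to $k_1$ and $k_2$ satisfy $\sup|\varphi_1-\varphi_2|\leq\sup|(k_1-k_2)/\lambda|$.
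\end{Proposition}

\begin{proof}
The inequality, and with it uniqueness, follows from Lemma \ref{touch}$(ii)$. For existence, replace $k$ by $tk$, $t\in[0,1]$. At $t=0$ the solution is $\varphi=0$.

The tame functions form an open subset of $C_b^{2,\alpha}$. At such a function, the linearized operator is uniformly elliptic, with coefficients in $C_b^{0,\alpha}$ and zeroth order coefficient $-\lambda$. It is an isomorphism $C_b^{2,\alpha}\to C_b^{0,\alpha}$: solve on an exhaustion by balls, and use the maximum principle and the interior Schauder estimates. So the set of $t$ for which a tame solution exists in $C_b^{2,\alpha}$ is open.

These solutions are locally $C^{4,\alpha}$ by elliptic regularity, and they satisfy $|\varphi|\leq\sup|k/\lambda|$. Apply Proposition \ref{compact} to their images under all isometries of $\Hy$. It shows that they are bounded in $C_b^{4,\alpha}$, with jets in a fixed compact subset of $\cJ$. So the set is closed.
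\end{proof}

\begin{Theorem}\label{subsuper}
Let $h\in C^{2,\alpha}_{loc}(\Hy)$ be positive. Suppose that there are $\psi\in C_b^{2,\alpha}$ and bounded admissible functions $\varphi^\pm\in C^2(\Hy)$ with
$$\varphi^-\leq\psi\leq\varphi^+,\qquad F_m(\varphi^-)\geq\max(1,h),\qquad F_m(\varphi^+)\leq\min(1,h).$$
Then \eqref{main} has an admissible solution $\varphi\in C^{4,\alpha}_{loc}$ with $\varphi^-\leq\varphi\leq\varphi^+$.
\end{Theorem}

\begin{proof}
Let $h_R=1+\chi_R(h-1)$, where $\chi_R$ is smooth, compactly supported, valued in $[0,1]$ and equal to $1$ for $r\leq R$. Let $\varphi_R$ be the tame solution of
$$F_m(\varphi_R)=h_R\,e^{(\varphi_R-\psi)/R}.$$
Along the maximizing sequence for $\varphi_R-\varphi^+$ given by Lemma \ref{touch}$(ii)$, we have $F_m(\varphi_R)\leq h_R+o(1)$. Hence $\varphi_R-\varphi^+\leq\varphi_R-\psi\leq o(1)$ along it, and so $\varphi_R\leq\varphi^+$. Likewise $\varphi_R\geq\varphi^-$. By Proposition \ref{compact}, a subsequence converges to the required solution as $R\to\infty$.
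\end{proof}

\section{Radial barriers and the Dirichlet problem at infinity}\label{s4}

\subsection{Radial functions}
For an odd function $d\in C^1(\R)$ with $d'>-1$, set
$$\rho_d(r)=\int_0^r\tanh d(t)\,dt .$$
(The function $r+d$ is the unknown $s$ used in \cite{BD}.) By \eqref{curv}, the numbers $e^{\rho_d}\kappa_i$ are
\begin{equation}\label{radial}
(1+d')\cosh d\quad\text{(once)},\qquad\frac{\sinh(r+d)}{\sinh r}\quad(n-1\text{ times}).
\end{equation}
They are positive, so $\rho_d$ is admissible. The second one equals $\cosh d+\coth r\sinh d$. It is at least $e^d$ when $d\geq0$, and at most $e^d$ when $d\leq0$. Define
$$G(d,q)=\Big[\frac mn(1+q)\,e^{(m-1)d}\cosh d+\frac{n-m}n\,e^{md}\Big]^{1/m}\qquad(q>-1).$$
Then
\begin{equation}\label{G}
F_m(\rho_d)\geq G(d,d')\ \text{ where }d\geq0,\qquad F_m(\rho_d)\leq G(d,d')\ \text{ where }d\leq0 .
\end{equation}
Since $m\geq2$, both partial derivatives of $G$ are positive. Moreover $G(0,0)=1$, and $G(\cdot,0)$ maps $\R$ onto $(c_m,\infty)$. This is the origin of the threshold $c_m$.

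\begin{Lemma}\label{barriers}
Let $h$ be as in Theorem \ref{thA}. There are $\gamma>0$, $R_0\geq1$, and smooth functions $d_\pm$ as above, equal for $r\geq R_0$ to constants $a_+<0<a_-$, such that $\rho_\pm=\rho_{d_\pm}$ satisfy
$$F_m(\rho_-)\geq\max(1,h)+\gamma,\qquad F_m(\rho_+)\leq\min(1,h)-\gamma .$$
The construction of $\rho_-$ uses only that $h$ is bounded.
\end{Lemma}

\begin{proof}
Take $d_-=\Lambda r$ on $[0,1]$, non-decreasing, and constant for $r\geq2$. By \eqref{radial} and \eqref{G}, $F_m(\rho_-)\geq\min(1+\Lambda,G(\Lambda,0))$, which is as large as we wish.

Next, fix $R$ so large that $G(-R/2,0)<\inf_{r\geq R}\min(1,h)$. For $\eps\in(0,\frac12)$, take $d_+=-(1-\eps)r$ on $[0,R]$, with $-1<d_+'\leq0$ everywhere and $d_+$ constant for $r\geq R+1$. Then $F_m(\rho_+)\leq G(-R/2,0)$ for $r\geq R$, and $F_m(\rho_+)\leq\eps\cosh R$ for $r\leq R$. It remains to take $\eps$ small.
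\end{proof}

To perturb radial functions we use the following bound, which is read off from the Hessian in polar coordinates. For $r\geq1$, with $\nabla_S$ the connection of the unit sphere,
\begin{equation}\label{polar}
|\nabla\psi|+|\nabla^2\psi|\leq C\Big(|\psi_r|+|\psi_{rr}|+e^{-r}\big(|\nabla_S\psi|+|\nabla_S\psi_r|\big)+e^{-2r}|\nabla_S^2\psi|\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thB}}
Assume first that $g$ is smooth. Let $\omega_1:[0,\infty)\to[0,1]$ be continuous, integrable, and equal to $1$ on $[0,R_0]$; it will be specified below. For a small $\tau\in(0,1)$, let $\xi$ solve
$$\xi'=\tau(\omega_1-\xi),\qquad\xi(0)=1 .$$
Then $\xi=1$ on $[0,R_0]$, $\xi$ is integrable, $0<\xi\leq1$, and $-\tau\xi\leq\xi'\leq\tau$. Put $\hat\rho_\pm=\rho_{\xi d_\pm}$. These functions have finite limits at infinity.

For $r\geq R_0$ and $\tau$ small, the points $(a_\pm\xi,a_\pm\xi')$ lie in $[a_+,a_-]\times[-\frac12,\frac12]$. On this rectangle the partial derivatives of $G$ are pinched between positive constants. So, by \eqref{G}, both $F_m(\hat\rho_-)-1$ and $1-F_m(\hat\rho_+)$ are at least
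$$c\,\xi+c\,(\xi')_+-C(\xi')_-\geq\tfrac c2\big(\xi+(\xi')_+\big)\geq\tfrac c2\,\tau\omega_1=:c_0\,\omega_1,$$
once $\tau$ is fixed with $C\tau\leq c/2$.

By \eqref{radial}, and since $R_0+a_+>0$, the jets of $\hat\rho_\pm$ for $r\geq R_0$ lie in a compact subset of $\cJ$ independent of $\omega_1$. Hence there are $\eps_0$ and $C_1$, independent of $\omega_1$, such that adding a jet of norm $\eps\leq\eps_0$ preserves admissibility and changes $F_m$ by at most $C_1\eps$.

Choose $R_1\geq R_0$ such that $\omega\leq c_0/2$ for $r\geq R_1$. Let $\psi=\chi(r/R)g(\theta)$, where $R\geq R_1$ and $\chi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. By \eqref{polar}, the function
$$\eps(r)=\max_\theta\big(|\nabla\psi|+|\nabla^2\psi|\big)$$
is integrable. It is at most $\min(\eps_0,c_0/2C_1)$ if $R$ is large. We can now choose $\omega_1$ equal to $1$ on $[0,R_1]$, with $c_0\omega_1\geq\omega+C_1\eps$ for $r\geq R_1$. Set
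$$\varphi^\pm=\psi+\hat\rho_\pm-\hat\rho_\pm(\infty).$$
As $\hat\rho_-$ increases and $\hat\rho_+$ decreases, $\varphi^-\leq\psi\leq\varphi^+$. The differential inequalities of Theorem \ref{subsuper} hold for $r\leq R_1$ by Lemma \ref{barriers}, and for $r\geq R_1$ by the choice of $\omega_1$. Since $\varphi^\pm(r,\cdot)\to g$, that theorem provides the solution.

If $g$ is only continuous, approximate it uniformly by smooth functions. The corresponding solutions converge uniformly on $\Hy$ by Proposition \ref{uniq}. By Proposition \ref{compact}, the limit is an admissible $C^{4,\alpha}_{loc}$ solution, whose graph is entire and asymptotic to the light-cone. Uniqueness follows from Proposition \ref{uniq}.\qed

\section{Solutions without any decay condition}\label{s5}

\subsection{Proof of Theorem \ref{thA}}
The functions $\rho_\pm$ of Lemma \ref{barriers} are ordered the wrong way at infinity: for $r\geq R_0$ they have constant slopes
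$$p_\pm=\tanh a_\pm,\qquad -1<p_+<0<p_-<1 .$$
So they cannot serve as barriers directly. Instead we construct a function $\psi$ together with the solution $\varphi$. Its radial slope will be $p_+$ where $\varphi$ lies far above it, and $p_-$ where $\varphi$ lies far below it. Put $\vartheta=\max|p_\pm|$. Below, $R\geq R_0+2$ is a parameter, and all constants are independent of $R$.

\smallskip\noindent\textit{Step 1:} truncations.

Let $\chi_0,\chi$ be smooth functions with values in $[0,1]$. We take $\chi_0=0$ on $[0,R_0]$ and $\chi_0=1$ on $[R_0+1,\infty)$. We take $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[l,\infty)$, with $l$ so large that we can ensure $|\chi'|\leq(1-\vartheta^2)/2$. Set
$$\chi_R=\chi(r-R),\qquad h_R=1+\chi_R(h-1),\qquad\rho_{\pm,R}=\int_0^r\chi_R\,\rho_\pm'\,dt .$$
The functions $h_R$ are pinched between positive constants. The jets of $\rho_{\pm,R}$ stay in a fixed compact subset of $\cJ$. Indeed, $\rho_{\pm,R}=\rho_\pm$ for $r\leq R$. For $r\geq R$, the numbers $1+\mu_i$ in \eqref{curv} are bounded, and are at least $\frac12$ or $1+p_+\coth R_0>0$. Finally, let $\lambda_R$ be a smooth radial function with values in $[1/R,1]$, equal to $1/R$ for $r\leq R-1$ and to $1$ for $r\geq R$.

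\smallskip\noindent\textit{Step 2:} a fixed point.

Let $\mathcal B=\{r\leq R+l+1\}$ and $\mathcal N=C^0(\mathcal B,[p_+,p_-])$. For $\nu\in\mathcal N$, let $\mu$ be the convolution of $\nu$ with a fixed smooth non-negative radial kernel of mass one, supported in the unit ball of $\Hy$. On $\{r\leq R+l\}$, the function $\mu$ takes values in $[p_+,p_-]$, and its covariant derivatives of each order are bounded independently of $\nu$ and $R$. In particular
\begin{equation}\label{mu}
|\nabla_S^i\mu(t,\cdot)|\leq Ce^{it}\qquad(i=1,2).
\end{equation}
Define
$$\psi(r,\theta)=\int_0^r\chi_0(t)\chi_R(t)\,\mu(t,\theta)\,dt .$$
This function is smooth and independent of $r$ for large $r$, so $\psi\in C_b^{2,\alpha}$. Uniformly in $\nu$ and $R$, it satisfies $|\psi|\leq\vartheta r$, it is bounded in $C^3$ on compact sets, and it is Lipschitz on $\Hy$ by \eqref{mu}. Let $\varphi$ be the tame solution of
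\begin{equation}\label{eqR}
F_m(\varphi)=h_R\,e^{\lambda_R(\varphi-\psi)}
\end{equation}
given by Proposition \ref{penal}. It depends continuously on $\nu$ in the uniform norm. Since $|\nabla\varphi|<1$, the function $\varphi-\psi$ has a fixed Lipschitz constant $C_2$. Hence
$$\nu\mapsto\max\big(p_+,\min(p_-,\psi-\varphi)\big)\big|_{\mathcal B}$$
is a continuous map of the closed convex set $\mathcal N$ into a compact subset of itself. By Schauder's theorem it has a fixed point. For this $\nu$ we have, in $\mathcal B$,
\begin{equation}\label{feedback}
\nu=p_+\ \text{ where }\varphi-\psi\geq1,\qquad\nu=p_-\ \text{ where }\varphi-\psi\leq-1 .
\end{equation}

\noindent\textit{Step 3:} at the fixed point, $|\varphi-\psi|\leq C$.

Introduce the bounded smooth functions $\psi^\pm=\psi+\int_0^r(1-\chi_0)\rho_\pm'\,dt$. They differ from $\psi$ by at most $R_0+1$, and
\begin{equation}\label{diff}
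\psi^\pm-\rho_{\pm,R}=\int_0^r\chi_0\chi_R\,(\mu-p_\pm)\,dt .
\end{equation}
Suppose that $M=\sup(\varphi-\psi^+)$ is large, and let $x$ be a point where $\varphi-\psi^+\geq M-1$. Then $\varphi-\psi\geq M-R_0-2$ at $x$. So $\varphi-\psi\geq1$ on the ball of center $x$ and radius $s+1$, where $s+1=(M-R_0-3)/C_2$.

By \eqref{feedback}, the integrand in \eqref{diff}, with the sign $+$, vanishes on the ball of center $x$ and radius $s$. Near $x$, the difference \eqref{diff} is therefore independent of $r$. By \eqref{mu}, its spherical derivatives of order $i=1,2$ at $x$ are bounded by $Ce^{i(r-s)}$. Also, it vanishes identically for $r\leq R_0$. So \eqref{polar} shows that its jet at $x$ is $O(e^{-s})$. Thus, for $M$ large, $\psi^+$ is admissible at $x$ and
$$F_m(\psi^+)=F_m(\rho_{+,R})+O(e^{-s})\quad\text{at }x .$$
Along the maximizing sequence of Lemma \ref{touch}$(ii)$, we get
$$h_R\,e^{\lambda_R(\varphi-\psi)}\leq F_m(\rho_{+,R})+Ce^{-s}+o(1).$$
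At points with $r\leq R$, the left side is at least $h$, whereas $F_m(\rho_{+,R})\leq h-\gamma$. At points with $r\geq R$, the left side is at least $ce^M$, whereas the right side is bounded. Both alternatives are impossible for $M$ large. So $M\leq C$.

Now suppose that $M=\sup(\psi^--\varphi)$ is large. The same argument shows that $\psi^-$ is admissible along the minimizing sequence for $\varphi-\psi^-$, and that
$$h_R\,e^{\lambda_R(\varphi-\psi)}\geq F_m(\rho_{-,R})-Ce^{-s}-o(1)$$
along it. For $r\leq R$, the left side is at most $h$, whereas $F_m(\rho_{-,R})\geq h+\gamma$. For $r\geq R$, the left side is at most $Ce^{-M}$, whereas $F_m(\rho_{-,R})\geq c$. Again $M\leq C$.

\smallskip\noindent\textit{Step 4:} passage to the limit.

By Step 3, the solutions of \eqref{eqR} so obtained satisfy $|\varphi|\leq\vartheta r+C$. For $r\leq R-1$, the right side of \eqref{eqR} is $h\,e^{(\varphi-\psi)/R}$. By Proposition \ref{compact}, a subsequence converges in $C^4_{loc}$, as $R\to\infty$, to an admissible $C^{4,\alpha}_{loc}$ solution of \eqref{main} with the same bound. By the same proposition, its graph is entire and asymptotic to the light-cone.\qed

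\subsection{Sharpness of the assumptions}

\begin{Proposition}\label{sharp}
Consider admissible $C^2$ solutions of \eqref{main}, with $h$ positive and continuous.
\begin{enumerate}
\item[$(i)$] If $m=2$ and $\limsup_{r\to\infty}h<1/\sqrt n$, no solution has an entire graph.
\item[$(ii)$] For each $m\geq2$ there are positive continuous radial functions $h_0,h_1$ with the following properties. If $h<h_0$, no solution has an entire graph. If $h>h_1$, no solution is asymptotic to the light-cone.
\item[$(iii)$] If $m=1$, there is a smooth positive $h$, equal to $1$ outside a compact set, for which no solution has an entire graph.
\end{enumerate}
\end{Proposition}

\begin{proof}
Lemma \ref{touch}$(i)$ and formula \eqref{radial} also hold for $m=1$. On an entire graph, $e^{\varphi+r}=X_{n+1}+|X'|$ tends to infinity with $r$. Suppose that $1+\tanh d$ is integrable on $[0,\infty)$. Then $\rho_d+r$ is bounded, so $\varphi-\rho_d$ attains a minimum, where $h\geq F_m(\rho_d)$. To exclude entire solutions, it thus suffices to find such a $d$ with $F_m(\rho_d)>h$ everywhere.

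For $(i)$, let $d=d_-$ on $[0,R]$, with $d_-$ from Lemma \ref{barriers}. For $r\geq R$ take $-\eps\leq d'\leq0$, with $d'=-\eps$ for $r\geq R+1$. For $r\geq R$ we have $r+d\geq R$, so \eqref{radial} gives
$$F_2(\rho_d)\geq\min(1-\eps,1-e^{-2R})\,G(d,0)\geq\min(1-\eps,1-e^{-2R})/\sqrt n .$$
This exceeds $h$ if $\eps$ is small and $R$ is large.

For $(iii)$, take $d=\arctan r-r$. Then $F_1(\rho_d)\geq\cosh d/(n(1+r^2))$, which is positive and tends to infinity. So a suitable $h<F_1(\rho_d)$ exists.

For $(ii)$, take $h_0=F_m(\rho_d)$ with $d=-r/2$, and $h_1=F_m(\rho_d)$ with $d=r$. The assertion on $h_0$ follows as above. When $d=r$, the function $\rho_d-r$ is bounded, whereas $\varphi-r\to-\infty$ on a graph asymptotic to the light-cone. So $\varphi-\rho_d$ attains a maximum, where $h\leq h_1$.
\end{proof}

\end{document}
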